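\documentclass{amsart}
\usepackage[margin=.8in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\POS}{\mathcal{P}}
\DeclareMathOperator{\elr}{elr}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Extreme Nonnegative Quadratics and the Collapsibility of Clique Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cone of nonnegative quadratics on the Stanley-Reisner variety of a clique complex.
This is the cone of partial matrices on a graph whose fully specified principal submatrices are positive semidefinite.
We show that if its extreme rays have local rank at most $r$, where $r\ge 2$, then the clique complex is $r$-collapsible in the sense of Wegner.
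This is optimal for every $r$, and it determines the homotopy types that can occur: they are exactly those of finite complexes of dimension at most $r-1$.

The proof rests on an extension of Dirac's theorem on simplicial vertices to all graphs: some vertex has a neighborhood which is either a clique or has smaller extreme local rank.
As applications, we bound the Castelnuovo-Mumford regularity and the number of maximal cliques in terms of the extreme local rank, and we compute the extreme local rank of every flag triangulation of a closed manifold of dimension at least 2.
We also obtain a strong form of a conjecture of Shu for clique complexes.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that we know the diagonal of a symmetric matrix, together with the entries indexed by the edges of a graph $G$.
The simplest test of whether the matrix could be positive semidefinite (PSD) is to check the submatrix on each clique of $G$.
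The partial matrices passing this test form a convex cone $\POS(G)$.
This paper determines how the ranks of the extreme rays of that cone constrain the topology of the clique complex of $G$.

\subsection{Motivation and Existing Results}
Grone, Johnson, S\'a and Wolkowicz \cite{GJSW} proved that the clique test is exact if and only if $G$ is chordal.
Chordality has several other descriptions.
By Dirac's theorem \cite{Dirac}, it means that the vertices can be deleted one at a time so that each has a clique as its neighborhood when it is deleted.
It is also equivalent to 1-collapsibility of the clique complex \cite{Wegner} and, by Fr\"oberg's theorem \cite{Froberg}, to the Stanley-Reisner ring having regularity at most 1.
Blekherman, Sinn and Velasco \cite{BSV} explained the agreement between the matrix theorem and the algebraic one, by viewing $\POS(G)$ as the cone of nonnegative quadratics on a union of coordinate subspaces.

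To go beyond the chordal case, Shu \cite{Shu} introduced the extreme local rank of a simplicial complex.
For a nonchordal graph $G$, this is the largest rank of a clique submatrix of an extreme ray of $\POS(G)$.
He constructed a large family of complexes of extreme local rank 1, and used it in \cite{Shu2} to extend the approximation guarantees of \cite{BS} for sparse semidefinite programs.
In the other direction, he proved that a combinatorial $d$-manifold has extreme local rank at least $d$.
All of his examples of extreme local rank 1 have the homotopy type of a graph, and he conjectured that extreme local rank 1 forces the integral cohomology to vanish above degree 1 \cite[Section 3.5]{Shu}.

A related parameter is the sparsity order \cite{AHMR}, the largest rank of an extreme PSD matrix with zeros at the nonedges of $G$.
Laurent \cite{Laurent} characterized the graphs of sparsity order at most 2.
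That parameter concerns the dual of the cone of sums of squares, whereas ours concerns the cone of nonnegative forms.

\subsection{Our Contributions}
We show that each of the three properties of chordal graphs above has a counterpart at every extreme local rank.
For $r\ge2$, a graph of extreme local rank at most $r$ has a vertex whose neighborhood has extreme local rank at most $r-1$, its clique complex is $r$-collapsible, and its Stanley-Reisner ring has regularity at most $r$.
In particular, extreme local rank at most 2 already forces a clique complex to have the homotopy type of a graph.
For clique complexes, this gives Shu's conjecture with a weaker hypothesis and a stronger conclusion.

The proofs use two constructions of extreme rays.
The first takes any extreme ray on the neighborhood of a vertex which is not a square, and uses a path outside that neighborhood to raise its local rank by one.
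The second produces an extreme ray of local rank 3 from an explicit quadratic form on the octahedron.
It builds on Shu's idea of pulling back extreme rays from spheres, but needs much less connectivity than his strongly connected maps.
We then use separator arguments to show that one of these constructions applies whenever the required vertex or edge cannot be eliminated.

We only treat clique complexes.
These are the complexes whose Stanley-Reisner ideals are generated by quadrics, and they are the ones that arise in matrix completion.
Our main theorem is false for general complexes (see Remark \ref{rem:nonflag}), and we do not address Shu's conjecture for them.

\section{Preliminaries}
\subsection{Graphs and Clique Complexes}
All graphs are finite and simple, and $V$ denotes the vertex set of $G$.
We often identify a set $S\subseteq V$ with the subgraph that it induces.
Connected sets are always nonempty.
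We write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and $N[S]=S\cup N(S)$.

A vertex $v$ is \textbf{universal} if $N[v]=V$, and \textbf{simplicial} if $N(v)$ is a clique.
An edge is \textbf{free} if it lies in only one maximal clique, or equivalently, if the common neighbors of its two ends form a clique.
A \textbf{clique separator} is a clique $K$, possibly empty, for which $G-K$ has at least two components.
A \textbf{hole} is an induced cycle of length at least 4, and a graph without holes is \textbf{chordal}.

\begin{thm}[Dirac \cite{Dirac}]\label{thm:dirac}
A chordal graph which is not complete has two nonadjacent simplicial vertices.
\end{thm}

The \textbf{clique complex} $\chi(G)$ is the simplicial complex whose faces are the cliques of $G$.
Complexes of this form are also called \textbf{flag}.
We write $\omega(G)$ for the size of a largest clique.

\subsection{Nonnegative Quadratics and Partial Matrices}
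For $F\subseteq V$, let $\R^F\subseteq\R^V$ be the span of the coordinate vectors $e_i$ with $i\in F$.
The \textbf{Stanley-Reisner variety} of $\chi(G)$ is the union of the subspaces $\R^F$ over all cliques $F$.
On this variety $x_ix_j=0$ whenever $i$ and $j$ are distinct and nonadjacent.
A quadratic form on it therefore has a unique expression
\[
q=\sum_{i\in V}X_{ii}x_i^2+2\sum_{ij\in E(G)}X_{ij}x_ix_j,
\]
and we say that the \textbf{partial matrix} $X$ represents $q$.

We denote the cone of nonnegative quadratic forms on the variety by $\POS(G)$.
Thus $q\in\POS(G)$ exactly when the submatrix $X|_F$ is PSD for every clique $F$.
The \textbf{support} of $q\in\POS(G)$ is the set of vertices $i$ with $q(e_i)>0$.
The form $q$ is a sum of squares of linear forms exactly when $X$ has a PSD completion.

\begin{thm}[Grone et al.\ \cite{GJSW}]\label{thm:grone}
Every element of $\POS(G)$ is a sum of squares if and only if $G$ is chordal.
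\end{thm}

We call $q'\in\POS(G)$ a \textbf{summand} of $q$ if $q-q'\in\POS(G)$.
A nonzero $q\in\POS(G)$ is \textbf{extreme} if all of its summands are multiples of $q$.
Since $\POS(G)$ is closed and contains no line, each of its elements is a finite sum of extreme forms.
An extreme form which is a sum of squares is a single square.

\subsection{Local Rank}
\begin{definition}[Shu \cite{Shu}]
The \textbf{local rank} of $q\in\POS(G)$ is the largest rank of $X|_F$ over all cliques $F$.
The \textbf{extreme local rank} $\elr(G)$ is the largest local rank of an extreme form which is not a square.
It is 0 if there is no such form, that is, if $G$ is chordal.
\end{definition}

Nonzero squares have local rank 1.
So for $r\ge1$, we have $\elr(G)\le r$ if and only if every element of $\POS(G)$ is a sum of elements of local rank at most $r$.

If $S\subseteq V$, then extension by zero identifies $\POS(S)$ with the face of $\POS(G)$ consisting of the forms with support in $S$.
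It sends extreme forms to extreme forms, and hence $\elr(S)\le\elr(G)$.
We will use this without comment.

\subsection{An Example}\label{subsec:example}
Let $G$ be connected, let $H$ be a hole of $G$, and let $f$ be an edge of $H$ which lies in no triangle of $G$.
Consider the partial matrix whose entry on $f$ is $-1$, and whose other specified entries are all 1.
Every nonempty clique submatrix is PSD of rank 1, so this represents a form $q\in\POS(G)$ of local rank 1 with support $V$.

A summand of $q$ agrees with a multiple of $q$ on each edge.
These multiples coincide because $G$ is connected, so $q$ is extreme.
It is not a square, because the product of its entries on the edges of $H$ is negative.

\subsection{Collapsibility}
\begin{definition}[Wegner \cite{Wegner}]
Let $\sigma$ be a face of a simplicial complex which has at most $r$ vertices and lies in a unique facet.
Removing all faces that contain $\sigma$, including $\sigma$ itself, is an \textbf{elementary $r$-collapse}.
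We allow $\sigma$ to be a facet or to be empty.
A complex is \textbf{$r$-collapsible} if all of its faces can be removed by a sequence of elementary $r$-collapses.
\end{definition}

For example, if $f$ is a free edge of $G$, then passing from $\chi(G)$ to $\chi(G-f)$ is an elementary 2-collapse.
Deletions of this kind were studied for chordal graphs in \cite{CGS}.

\section{Results}
\subsection{Eliminating Vertices and Edges}
Our first result holds for every graph.
When $G$ is chordal its second alternative is impossible, and it says that $G$ has a simplicial vertex.

\begin{thm}[Vertex Elimination]\label{thm:vertex}
Every nonempty graph $G$ has a vertex $v$ such that either $N(v)$ is a clique, or
\[
\elr(N(v))\le\elr(G)-1.
\]
\end{thm}

In low rank, we can also eliminate edges.

\begin{thm}[Edge Elimination]\label{thm:edge}
If $\elr(G)\le2$, then the edges of $G$ can be deleted one at a time so that each is free when it is deleted.
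\end{thm}

\subsection{Collapsibility and Homotopy Type}
Together these give our main theorem.

\begin{thm}\label{thm:main}
Let $r\ge2$. If $\elr(G)\le r$, then $\chi(G)$ is $r$-collapsible.
\end{thm}

This accounts for every restriction that a bound on the extreme local rank places on the homotopy type.

\begin{cor}\label{cor:homotopy}
Let $r\ge2$.
A space is homotopy equivalent to $\chi(G)$ for some graph $G$ with $\elr(G)\le r$ if and only if it is homotopy equivalent to a finite CW complex of dimension at most $r-1$.
\end{cor}

In particular, if $\elr(G)\le2$, then $H^i(\chi(G),\Z)=0$ for all $i>1$, and every component of $\chi(G)$ has free fundamental group.
The theorem also controls the free resolution of the Stanley-Reisner ring, and the number of PSD constraints that define $\POS(G)$.

\begin{cor}\label{cor:reg}
Let $r\ge2$, and let $G$ be a graph on $n$ vertices with $\elr(G)\le r$.
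\begin{enumerate}
\item Over every field $k$, the Stanley-Reisner ring of $\chi(G)$ has Castelnuovo-Mumford regularity $\reg k[\chi(G)]\le r$.
\item $G$ has at most $\sum_{i=0}^r\binom ni$ maximal cliques.
\end{enumerate}
\end{cor}

\subsection{Manifolds and Sharpness}
It is clear that $\elr(G)\le\omega(G)$.
Theorem \ref{thm:main} gives a simple criterion for equality.

\begin{cor}\label{cor:exact}
Let $\omega=\omega(G)\ge3$.
Suppose that there is a nonempty family of cliques of size $\omega$ such that every $(\omega-1)$-element subset of a member lies in at least two members.
Then $\elr(G)=\omega$.

In particular, every flag triangulation of a closed manifold of dimension $d\ge2$ has extreme local rank exactly $d+1$.
\end{cor}

The criterion also applies to flag triangulations of the dunce hat.
These have extreme local rank 3, although no subcomplex has homology above degree 1.
So Theorem \ref{thm:main} detects extreme rays that homology does not.

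\begin{cor}\label{cor:hard}
Computing the extreme local rank of a graph is NP-hard.
\end{cor}

For $r\ge2$, the complete $r$-partite graph with parts of size $m\ge2$ has extreme local rank at most $r$.
It has $m^r$ maximal cliques, and its clique complex is homotopy equivalent to a nontrivial wedge of $(r-1)$-spheres.
Hence Theorem \ref{thm:main} and Corollary \ref{cor:reg}(1) are optimal, as is the exponent of $n$ in Corollary \ref{cor:reg}(2).
On the other hand, there is no bound in the reverse direction.

\begin{thm}\label{thm:noconverse}
There are graphs of arbitrarily large extreme local rank whose clique complexes are 2-collapsible.
\end{thm}

\begin{remark}\label{rem:nonflag}
Extreme local rank is defined in \cite{Shu} for every simplicial complex, by imposing the PSD condition only on faces.
The boundary of the $(d+1)$-simplex has extreme local rank $d$ by \cite[Theorem 4.4]{GKS}, and it is not $d$-collapsible.
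So the restriction to clique complexes in Theorem \ref{thm:main} is necessary.
\end{remark}

We prove Theorem \ref{thm:vertex} in Section \ref{sec:raise}, Theorems \ref{thm:edge} and \ref{thm:main} in Section \ref{sec:collapse}, and the other statements in Section \ref{sec:applications}.

\section{Technical Results}
\subsection{Zeros and Summands}
Our lower bounds come from writing down a form with many zeros and then restricting its possible summands.

\begin{lemma}\label{lem:zeros}
Let $q'$ be a summand of $q\in\POS(G)$, let $F$ be a clique, and let $x,y\in\R^F$.
If $q(x-y)=0$, then $q'(x)=q'(y)$.
\end{lemma}
\begin{proof}
On $\R^F$ we have $0\le q'\le q$, so $q'(x-y)=0$.
A zero of a PSD form lies in its kernel.
\end{proof}

\subsection{Cones}
The first part of the next lemma is the Schur complement argument of \cite{BS,Shu}.

\begin{lemma}\label{lem:cone}
Let $v$ be a universal vertex of $G$, and let $S=V\setminus\{v\}$.
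\begin{enumerate}
\item $\elr(G)=\elr(S)$.
\item Let $q\in\POS(S)$ be extreme and not a square, and let $g$ be a linear form on $\R^S$.
If $q+(x_v+g)^2=\sum_jQ_j$ with $Q_j\in\POS(G)$, then
\[
Q_j=\alpha_jq+\beta_j(x_v+g)^2,
\]
where $\alpha_j,\beta_j\ge0$ and $\sum_j\alpha_j=\sum_j\beta_j=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q\in\POS(G)$ and $\beta=Q(e_v)$.
If $\beta=0$, then $Q$ does not involve $x_v$.
Otherwise we may complete the square in $x_v$.
In both cases $Q=p+\beta(x_v+h)^2$, where $p$ and $h$ do not involve $x_v$.
Since $v$ is universal, we can set $x_v=-h$ over any clique of $S$, and so $p\in\POS(S)$.
An extreme form which is not a square must therefore have $\beta=0$.
This proves (1).

For (2), write $Q_j=q_j+\beta_j(x_v+g_j)^2$ in this way.
Comparing the coefficients of the powers of $x_v$ gives $\sum_j\beta_j=1$, $\sum_j\beta_jg_j=g$, and
\[
q=\sum_jq_j+\sum_j\beta_j(g_j-g)^2.
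\]
Every term on the right is a multiple of $q$.
Since $q$ is not a square, $g_j=g$ whenever $\beta_j>0$, and the claim follows.
\end{proof}

\subsection{Separators}
The second part of the following lemma is a form of the theorem of Berry and Bordat \cite{BB} on the existence of moplexes.
We include the short proof.

\begin{lemma}\label{lem:separator}
Let $G$ be a graph which is not complete.
\begin{enumerate}
\item Every vertex $c$ which is not universal lies in a connected set $C$ such that $M=V\setminus N[C]$ is nonempty, and every vertex of $N(C)$ is adjacent to every vertex of $M$.
\item There are a vertex $v$ and a connected set $C$ disjoint from $N[v]$ such that each vertex of $N(v)$ either has a neighbor in $C$, or is adjacent to all other vertices of $N(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a maximal connected set $C$ containing $c$ with $N[C]\ne V$.
If some $s\in N(C)$ had a nonneighbor in $M$, then we could add $s$ to $C$.

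For (2), we use induction on $|V|$.
Take $C$ and $M$ as in (1).
If $M$ is a clique, then any $v\in M$ works with this $C$.
Otherwise, apply the inductive hypothesis to $M$ to obtain $v\in M$ and $C'\subseteq M$.
The neighbors of $v$ outside $M$ are the vertices of $N(C)$, and these are adjacent to all of $M$.
So $v$ and $C'$ work in $G$.
\end{proof}

\section{Raising the Local Rank}\label{sec:raise}
The form $q+(x_v+g)^2$ in Lemma \ref{lem:cone} has larger local rank than $q$, but it is not extreme.
We now extend it over a connected set outside $N[v]$ in such a way that its two terms can no longer be separated.

\begin{thm}\label{thm:raise}
Let $v\in V$, let $S\subseteq N(v)$, and let $C$ be a connected set disjoint from $N[v]$.
Let $q\in\POS(S)$ be an extreme form of local rank $r$ which is not a square.
Suppose that $a,b\in S$ are distinct and nonadjacent, that each has a neighbor in $C$, and that $q(e_a)>0$.
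Then $\elr(G)\ge r+1$.
\end{thm}
\begin{proof}
We may assume that $V=S\cup C\cup\{v\}$.
Let $X$ represent $q$, and scale so that $X_{aa}=1$.
Fix $t>\sqrt{X_{bb}}$, and define the linear forms
\[
g=tx_b+\sum_{i\in S\cap N(a)}X_{ai}x_i,\qquad u=\sum_{c\in C}x_c.
\]
Let $q_0\in\POS(S)$ be obtained from $q$ by setting $x_a=0$.
Since $x_ax_b=0$, we have $q=q_0+2x_ag+x_a^2$.
Now let
\[
Q=q+(x_v+g)^2+u^2+2u(x_a+g).
\]
Every clique avoids $C$ or avoids $v$.
On a clique avoiding $C$, we have $Q=q+(x_v+g)^2$.
On a clique avoiding $v$, we have
\begin{equation}\label{eq:otherside}
Q=q_0+(x_a+g+u)^2.
\end{equation}
Hence $Q\in\POS(G)$.

Write $Q=\sum_jQ_j$ with each $Q_j$ extreme.
By Lemma \ref{lem:cone}, the restriction of $Q_j$ to $S\cup\{v\}$ is $\alpha_jq+\beta_j(x_v+g)^2$, where $\sum_j\alpha_j=1$.
Let $F\subseteq S$ be a clique on which $q$ has rank $r$.
If $\alpha_j$ and $\beta_j$ are both positive for some $j$, then $Q_j$ has rank $r+1\ge2$ on $F\cup\{v\}$, and we are done.
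So suppose that $\alpha_j\beta_j=0$ for all $j$.

By \eqref{eq:otherside}, $Q$ vanishes at $e_c-e_{c'}$ for each edge $cc'$ inside $C$.
It also vanishes at $e_c-e_a$ for each neighbor $c\in C$ of $a$.
Since $C$ is connected, Lemma \ref{lem:zeros} gives
\[
Q_j(e_c)=Q_j(e_a)=\alpha_j\qquad\text{for all }c\in C.
\]
Let $c\in C$ be a neighbor of $b$, and let $t_j$ be the $(b,c)$ entry of the partial matrix representing $Q_j$.
Then $t_j^2\le\alpha_jQ_j(e_b)$.
If $\alpha_j=0$, then $t_j=0$.
Otherwise $\beta_j=0$, so that $Q_j(e_b)=\alpha_jX_{bb}$.
In both cases $t_j\le\alpha_j\sqrt{X_{bb}}$.
But the $(b,c)$ entry for $Q$ is $t$, so $t=\sum_jt_j\le\sqrt{X_{bb}}$, a contradiction.
\end{proof}

\begin{cor}\label{cor:raise}
Let $v\in V$, let $S\subseteq N(v)$, and let $C$ be a connected set disjoint from $N[v]$.
If $S$ is not a clique and every vertex of $S$ has a neighbor in $C$, then $\elr(G)\ge\elr(S)+1$.
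\end{cor}
\begin{proof}
If $\elr(S)=0$, choose two nonadjacent vertices of $S$ and a shortest path between them with interior in $C$.
Together with $v$ this path forms a hole, so $\elr(G)\ge1$.

Otherwise, let $q\in\POS(S)$ be an extreme form of local rank $\elr(S)$ which is not a square.
Its support is not a clique, since a nonnegative form supported on a clique is a sum of squares.
Apply Theorem \ref{thm:raise} to two nonadjacent vertices of the support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
We may assume that $G$ is not complete.
Take $v$ and $C$ from Lemma \ref{lem:separator}(2), and suppose that $N(v)$ is not a clique.
Let $S$ be the set of vertices of $N(v)$ with a neighbor in $C$.
The other vertices of $N(v)$ are universal in $N(v)$.
So $S$ is not a clique, and $\elr(N(v))=\elr(S)$ by Lemma \ref{lem:cone}(1).
Now apply Corollary \ref{cor:raise}.
\end{proof}

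\section{Graphs of Extreme Local Rank 1}
To prove Theorem \ref{thm:edge}, we need to locate free edges inside neighborhoods of extreme local rank 1.
We first show that, in the absence of clique separators, these graphs are locally chordal apart from their universal vertices.

\begin{lemma}\label{lem:hub}
Suppose that $\elr(G)\le1$ and that $G$ has no clique separator.
If $v$ is not universal, then $N(v)$ is chordal.
\end{lemma}
\begin{proof}
Let $H$ be a hole, and let $K$ be the set of vertices adjacent to every vertex of $H$.
We must show that every vertex of $K$ is universal, and we may assume that $K\ne\varnothing$.
If $h,h'\in K$ were distinct and nonadjacent, then Corollary \ref{cor:raise} with $v=h$, $S=H$ and $C=\{h'\}$ would give $\elr(G)\ge2$.
So $K$ is a clique.

Consider the subgraph induced by the vertices outside $K$ which are adjacent to all of $K$, and let $W$ be its component containing $H$.
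It suffices to show that $V=K\cup W$.
Suppose instead that $D$ is a component of $G-(K\cup W)$.
If $N(D)$ were a clique, it would separate $D$ from some vertex of $H$.
So $N(D)$ contains two nonadjacent vertices $a$ and $a'$, and both must lie in $W$.

Take a shortest path from $a$ to $a'$ with interior in $D$.
This path is induced.
Its second vertex has a neighbor in $W$ and lies outside $K\cup W$, so it is nonadjacent to some $h\in K$.
Let $b$ be the first vertex after $a$ on the path which is adjacent to $h$, and let $C$ be the set of vertices strictly between $a$ and $b$.
Then $C$ is connected and disjoint from $N[h]$.
The vertices $a$ and $b$ are nonadjacent, and both have neighbors in $C$.

Let $U$ be the union of $H$ with a shortest path in $W$ from $H$ to $a$.
At most one vertex of $U\setminus H$ has a neighbor in $H$, and such a vertex is not in $K$.
Therefore some edge of $H$ lies in no triangle of $U$.
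By Section \ref{subsec:example}, there is an extreme form $q\in\POS(U)$ which is not a square and has $q(e_a)>0$.
Extend $q$ by zero to $S=U\cup\{b\}\subseteq N(h)$.
Theorem \ref{thm:raise}, applied at the vertex $h$, gives $\elr(G)\ge2$, a contradiction.
\end{proof}

The set $A$ in the next lemma is a piece of the usual decomposition by clique separators \cite{Tarjan}.

\begin{lemma}\label{lem:frame}
Let $L$ be a graph with $\elr(L)=1$.
There are a set $A$ of vertices of $L$, a connected set $D\subseteq A$, and vertices $a_1,a_2,a_4,b_2,b_4\in A$ with the following properties.
\begin{enumerate}
\item The neighborhood of each component of $L-A$ is a clique.
\item $a_2$ and $a_4$ are distinct and nonadjacent, and each has a neighbor in $D$.
\item $D\cup\{b_2,b_4\}$ is disjoint from $N[a_1]$.
\item $a_1a_2$, $a_2b_2$, $b_4a_4$ and $a_4a_1$ are free edges of the subgraph induced by $A$.
\end{enumerate}
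The vertices $b_2$ and $b_4$ may coincide, and may lie in $D$.
\end{lemma}
\begin{proof}
Let $A$ be minimal among the sets which contain a hole and satisfy (1).
We claim that $A$ has no clique separator.
Suppose that $K$ is one.
A hole in $A$ remains connected when $K$ is removed, so it lies in $A'=B\cup K$ for some component $B$ of $A-K$.

By (1), the two ends of any path that meets $A$ exactly in its ends are adjacent.
So no such path joins $A\setminus A'$ to $B$.
It follows that a component of $L-A'$ which meets $A$ has its neighborhood in $K$.
The other components of $L-A'$ are components of $L-A$.
Thus $A'$ satisfies (1), contrary to minimality.

From now on we work inside $A$.
Let $a_1$ and $D$ be the vertex and the connected set given by Lemma \ref{lem:separator}(2).
The set $N(a_1)$ separates $a_1$ from $D$, so it is not a clique, and it is chordal by Lemma \ref{lem:hub}.
By Theorem \ref{thm:dirac}, the graph $N(a_1)$ has two nonadjacent simplicial vertices $a_2$ and $a_4$.
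Then $a_1a_2$ and $a_4a_1$ are free, and (2) holds by the choice of $a_1$ and $D$.

The vertex $a_2$ is not universal, so $N(a_2)$ is chordal.
It is not a clique, because it contains $a_1$ and a vertex of $D$.
Hence it has two nonadjacent simplicial vertices.
Since $N(a_2)\cap N[a_1]$ is a clique, one of these lies outside $N[a_1]$, and we call it $b_2$.
The edge $a_2b_2$ is then free.
We choose $b_4$ in the same way.
\end{proof}

\section{Maps to the Octahedron}
\subsection{A Form of Local Rank 3}
Let $O$ be the graph of the octahedron, with vertices $0,1,\dots,5$ and nonedges $\{0,5\}$, $\{1,3\}$ and $\{2,4\}$.
We think of $0$ and $5$ as the poles, and of the cycle $1,2,3,4$ as the equator.
Let $q_O$ be the form represented by
\[
\begin{pmatrix}
6&3&3&3&0&?\\
3&6&3&?&3&0\\
3&3&6&0&?&3\\
3&?&0&2&-1&-1\\
0&3&?&-1&2&-1\\
?&0&3&-1&-1&2
\end{pmatrix},
\]
with rows and columns indexed by $0,\dots,5$.
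The submatrix on every edge is positive definite, and so is the submatrix on the triangle $\{0,1,2\}$.
The submatrices on the other three triangles containing $0$ have kernel vectors
\begin{equation}\label{eq:north}
e_2-2e_0+3e_3,\qquad e_0-2e_3-e_4,\qquad e_0-2e_1+3e_4.
\end{equation}
For each edge $ij$ of the equator, the submatrix on $\{i,j,5\}$ has kernel vector $e_5-w_{ij}$, where
\begin{equation}\label{eq:south}
w_{12}=\tfrac13(2e_2-e_1),\qquad w_{23}=\tfrac12(e_2-e_3),\qquad w_{34}=-e_3-e_4,\qquad w_{41}=e_1-2e_4.
\end{equation}
These seven submatrices are therefore PSD of rank 2, and $q_O\in\POS(O)$.

We will use the linear map $\pi:\R^{\{0,\dots,4\}}\to\R^2$ given by
\[
\pi(e_0)=(2,1),\qquad\pi(e_1)=\pi(e_2)=(1,2),\qquad\pi(e_3)=(1,0),\qquad\pi(e_4)=(0,1).
\]
It sends the three vectors in \eqref{eq:north} to zero, it is bijective on $\R^{\{0,i\}}$ for $i=1,\dots,4$, and
\begin{equation}\label{eq:images}
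\pi(w_{23})=(0,1),\qquad\pi(w_{34})=(-1,-1),\qquad\pi(w_{41})=(1,0).
\end{equation}

\subsection{Pulling Back}
The next theorem improves on Corollary \ref{cor:raise} when $C$ is also attached to the free edges of $S$.

\begin{thm}\label{thm:three}
Let $v\in V$, let $S\subseteq N(v)$, and let $C$ be a connected set disjoint from $N[v]$.
Suppose that $S$ is not chordal, that every vertex of $S$ has a neighbor in $C$, and that the ends of every free edge of the graph $S$ have a common neighbor in $C$.
Then $\elr(G)\ge3$.
\end{thm}
\begin{proof}
If $\elr(S)\ge2$, this follows from Corollary \ref{cor:raise}.
So assume that $\elr(S)=1$, and apply Lemma \ref{lem:frame} to $S$.
Put $B=D\cup\{a_1,a_2,a_4,b_2,b_4\}$, and
\[
f_{12}=a_1a_2,\qquad f_{23}=a_2b_2,\qquad f_{34}=b_4a_4,\qquad f_{41}=a_4a_1.
\]

\textbf{Step 1: The map.}
Give $v$ the color $0$, give $a_i$ the color $i$, give the vertices of $D\cup\{b_2,b_4\}$ the color $3$, and give the vertices of $C$ the color $5$.
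No edge joins two colors which are nonadjacent and distinct in $O$, and the ends of $f_{ij}$ have colors $i$ and $j$.
So a clique in $B$ which contains $f_{ij}$ uses only the colors $i$ and $j$.

The edge $f_{ij}$ is free in $A$.
If it is not free in $S$, then its ends have a common neighbor in $S\setminus A$, and we choose one and call it $p_{ij}$.
The component of $S-A$ containing $p_{ij}$ has as its neighborhood in $S$ a clique containing $f_{ij}$.
Therefore the neighbors of $p_{ij}$ in $B$ all have color $i$ or $j$.
Moreover, the vertices chosen for different edges lie in different components of $S-A$, so they are distinct and nonadjacent.

Let $G'$ be the subgraph induced by $B\cup C\cup\{v\}$ and the chosen vertices $p_{ij}$.
Define a linear map $\phi$ from the coordinate space of $G'$ to that of $O$ by sending $e_z$ to $e_k$ when $z$ has color $k$, and sending $e_{p_{ij}}$ to $w_{ij}$.
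By the above, for every clique $F$ of $G'$ there is a triangle $F'$ of $O$ with $\phi(\R^F)\subseteq\R^{F'}$.
Hence
\[
Q=q_O\circ\phi\in\POS(G').
\]
The form $Q$ is positive definite on the triangle $\{v,a_1,a_2\}$.
We will show that every summand $Q'$ of $Q$ agrees with a multiple of $Q$ on this triangle.
Writing $Q$ as a sum of extreme forms then produces one of local rank at least 3, which proves the theorem.

\textbf{Step 2: Four equations from $C$.}
Since $C$ is connected, Lemma \ref{lem:zeros} shows that $Q'(e_c)$ takes the same value $\gamma$ for all $c\in C$.
Let $y_{ij}$ be the vector supported on $f_{ij}$ with $\phi(y_{ij})=w_{ij}$.
We claim that
\begin{equation}\label{eq:four}
Q'(y_{12})=Q'(y_{23})=Q'(y_{34})=Q'(y_{41})=\gamma.
\end{equation}
If $f_{ij}$ is free in $S$, then it forms a triangle with some $c\in C$, and $Q(e_c-y_{ij})=0$ by \eqref{eq:south}.
Otherwise it forms a triangle with $p=p_{ij}$, and $p$ has a neighbor $c\in C$.
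In this case $Q(e_p-y_{ij})=0$ and $Q(e_c-e_p)=0$.
In both cases Lemma \ref{lem:zeros} gives $Q'(y_{ij})=\gamma$.

\textbf{Step 3: Propagation around $v$.}
For each $z\in B$, the map $\pi\phi$ is a bijection from $\R^{\{v,z\}}$ to $\R^2$.
So there is a unique quadratic form $T_z$ on $\R^2$ with $Q'=T_z\circ\pi\phi$ on $\R^{\{v,z\}}$.

Let $zz'$ be an edge of $B$ other than $f_{12}$.
Its ends either have the same color, or have colors $\{2,3\}$, $\{3,4\}$ or $\{4,1\}$.
The kernel of $\pi\phi$ on $\R^{\{v,z,z'\}}$ is a line, and $\phi$ maps this line to zero or to the span of a vector in \eqref{eq:north}.
So $Q$ vanishes on it.
By Lemma \ref{lem:zeros}, $Q'$ factors through $\pi\phi$ on $\R^{\{v,z,z'\}}$, and hence $T_z=T_{z'}$.

The graph $B$ remains connected when the edge $f_{12}$ is deleted, because $D$ joins $a_2$ to $a_4$.
So all of the $T_z$ are equal to a single form $T$.
By \eqref{eq:images} and \eqref{eq:four}, we have $T(0,1)=T(-1,-1)=T(1,0)=\gamma$, which forces
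\[
T(\xi,\eta)=\gamma(\xi^2-\xi\eta+\eta^2).
\]

\textbf{Step 4: The remaining entry.}
Steps 2 and 3 also apply to $Q$ itself, with $2$ in place of $\gamma$.
Therefore $Q'-\frac\gamma2Q$ vanishes on $\R^{\{v,a_1\}}$ and on $\R^{\{v,a_2\}}$.
Its restriction to $\R^{\{v,a_1,a_2\}}$ is thus a multiple of $x_{a_1}x_{a_2}$.
By \eqref{eq:four} it also vanishes at $y_{12}=\frac13(2e_{a_2}-e_{a_1})$, so this restriction is zero.
\end{proof}

\section{Free Edges and Collapsibility}\label{sec:collapse}
We first find a single free edge.
To pass through clique separators, we prove a slightly stronger statement.

\begin{lemma}\label{lem:free}
Suppose that $\elr(G)\le2$, and let $Z$ be a clique of $G$.
If $G$ has an edge not contained in $Z$, then it has a free edge not contained in $Z$.
\end{lemma}
\begin{proof}
We use induction on $|V|$.
We may assume that $G$ has no isolated vertices and is not complete.

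Suppose that $G$ has a clique separator $K$.
Some component $D$ of $G-K$ is disjoint from $Z$.
Since the vertices of $D$ are not isolated, the inductive hypothesis applies to the graph $D\cup K$ and its clique $K$.
It gives a free edge of $D\cup K$ with an end in $D$.
All neighbors of that end lie in $D\cup K$, so this edge is free in $G$, and it is not contained in $Z$.

Now suppose that $G$ has no clique separator.
Choose a vertex $c$ which is not universal, taking $c\in Z$ if possible.
Then $Z\subseteq N[c]$.
Let $C\ni c$ and $M$ be as in Lemma \ref{lem:separator}(1), and put $S=N(C)$.
Note that $M$ is disjoint from $Z$.

The set $S$ separates $C$ from $M$, so it contains two nonadjacent vertices $s$ and $s'$.
Both are adjacent to all of $M$.
If $M$ were not chordal, then Theorem \ref{thm:three}, applied to the vertex $s$, the subset $M$ of its neighborhood and the connected set $\{s'\}$, would give $\elr(G)\ge3$.
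So $M$ is chordal.

\textbf{Case 1:} $S$ is chordal.
Let $a$ be a simplicial vertex of the graph $S$, and let $m$ be a simplicial vertex of the graph $M$.
The common neighbors of $a$ and $m$ form the set $(N(a)\cap S)\cup(N(m)\cap M)$, which is a clique.
So $am$ is free, and $m\notin Z$.

\textbf{Case 2:} $S$ is not chordal.
The argument above, with the roles of $S$ and $M$ exchanged, shows that $M$ is a clique.
By Theorem \ref{thm:three}, applied to $S$, $C$ and any $v\in M$, there is a free edge $f$ of the graph $S$ whose ends have no common neighbor in $C$.
Their common neighbors in $G$ consist of a clique in $S$ together with $M$, so $f$ is free in $G$.
It is not contained in $Z$, since otherwise $c$ would be a common neighbor of its ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
If $G$ has an edge, then it has a free edge $f$, by Lemma \ref{lem:free} with $Z=\varnothing$.
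By induction on the number of edges, it suffices to show that $\elr(G-f)\le2$.

Let $F$ be the maximal clique containing $f$, and let $X$ represent a form $q\in\POS(G-f)$.
A complete graph with one edge deleted is chordal.
So by Theorem \ref{thm:grone}, we can choose an entry on $f$ which makes the submatrix on $F$ PSD.
Every clique of $G$ is contained in $F$ or is a clique of $G-f$, so the resulting partial matrix represents an element of $\POS(G)$.
Write this element as a sum of forms in $\POS(G)$ of local rank at most 2, and forget the entry on $f$ in each.
This expresses $q$ as a sum of elements of $\POS(G-f)$ of local rank at most 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $r=2$, then Theorem \ref{thm:edge} gives a sequence of elementary 2-collapses from $\chi(G)$ to a set of isolated vertices.
We finish by removing these vertices and then the empty face.

For $r\ge3$ we use induction on $r$, and then on $|V|$, the case $V=\varnothing$ being trivial.
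By Theorem \ref{thm:vertex}, some vertex $v$ has $\elr(N(v))\le r-1$.
So $\chi(N(v))$, which is the link of $v$, is $(r-1)$-collapsible.
We now follow Tancer \cite[Proposition 1.2]{Tancer}.
If the link is collapsed using the faces $\sigma_1,\dots,\sigma_m$, then $\sigma_1\cup\{v\},\dots,\sigma_m\cup\{v\}$ define elementary $r$-collapses of $\chi(G)$ which remove exactly the faces containing $v$.
What remains is $\chi(G-v)$, which is $r$-collapsible by induction.
\end{proof}

\section{Homotopy Types, Regularity and Manifolds}\label{sec:applications}

\begin{proof}[Proof of Corollary \ref{cor:homotopy}]
Consider an elementary $r$-collapse at a nonempty face $\sigma$.
If $\sigma$ is not a facet, then the complex deformation retracts onto what remains.
If $\sigma$ is a facet, then the collapse removes one open cell of dimension at most $r-1$.
The empty face can only be used in the last step, when the complex is a simplex or has no vertices.
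Reading the sequence backwards, an $r$-collapsible complex is built by homotopy equivalences and by attaching cells of dimension at most $r-1$.
So it is homotopy equivalent to a finite CW complex of dimension at most $r-1$, and one direction follows from Theorem \ref{thm:main}.

Conversely, a finite CW complex of dimension at most $r-1$ is homotopy equivalent to a finite simplicial complex of the same dimension \cite[Theorem 2C.5]{Hatcher}.
The barycentric subdivision of that complex is $\chi(G)$ for a graph $G$ with $\elr(G)\le\omega(G)\le r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
By Hochster's formula \cite[Corollary 5.12]{MS}, $\reg k[\chi(G)]$ is the largest $d$ for which some $S\subseteq V$ has $\tilde H_{d-1}(\chi(S);k)\ne0$.
Since $\elr(S)\le r$ for all $S$, part (1) follows from Corollary \ref{cor:homotopy}.

For (2), fix a sequence of elementary $r$-collapses removing all of $\chi(G)$.
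Each step removes at most one maximal clique of $G$, and different steps use different faces $\sigma$, each with at most $r$ vertices.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
If $\elr(G)\le\omega-1$, then $\chi(G)$ is $(\omega-1)$-collapsible by Theorem \ref{thm:main}.
Consider the first collapse which removes a member $F$ of the family.
It uses a face $\sigma\subseteq F$ with at most $\omega-1$ vertices.
But $\sigma$ also lies in a second member of the family, and both members are facets at that stage.
This is a contradiction.

For a triangulated closed $d$-manifold, take the family of all $d$-dimensional faces.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hard}]
Let $H$ be a graph containing a triangle.
Form $G$ by replacing each vertex of $H$ with two nonadjacent copies, where copies of different vertices are adjacent exactly when the original vertices are.
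Then $\omega(G)=\omega(H)$, and the largest cliques of $G$ satisfy the hypothesis of Corollary \ref{cor:exact}.
So $\elr(G)=\omega(H)$, which is NP-hard to compute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noconverse}]
Fix $r\ge2$, and choose unit vectors $p_1,\dots,p_m\in\R^r$ such that the matrices $p_ip_i^{\intercal}$ span the space of symmetric $r\times r$ matrices.
Let $G$ consist of a clique $F=\{1,\dots,m\}$ and one further vertex, joined to each vertex of $F$ by its own path of length 2.
The edges of these paths lie in no triangles, and deleting them leaves a chordal graph.
So $\chi(G)$ is 2-collapsible.

Let $q\in\POS(G)$ have the entries $\langle p_i,p_j\rangle$ on $F$, and let all of its other specified entries be 1.
Let $q'$ be a summand of $q$.
Since $q(e_i-e_j)=0$ for each path edge $ij$, the diagonal entries of $q'$ and its entries on the path edges all equal one number $\gamma$.
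By Lemma \ref{lem:zeros}, its entries on $F$ are $p_i^{\intercal}Tp_j$ for some symmetric matrix $T$.
Then $p_i^{\intercal}(T-\gamma I)p_i=0$ for all $i$, so $T=\gamma I$ and $q'=\gamma q$.
Thus $q$ is extreme, and its local rank is $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHMR} J.~Agler, J.~W. Helton, S.~McCullough and L.~Rodman, Positive semidefinite matrices with a given sparsity pattern, \emph{Linear Algebra Appl.} 107 (1988), 101--149.

\bibitem{BB} A.~Berry and J.-P. Bordat, Separability generalizes Dirac's theorem, \emph{Discrete Appl. Math.} 84 (1998), 43--53.

\bibitem{BS} G.~Blekherman and K.~Shu, Sums of squares and sparse semidefinite programming, arXiv:2010.11311.

\bibitem{BSV} G.~Blekherman, R.~Sinn and M.~Velasco, Do sums of squares dream of free resolutions?, \emph{SIAM J. Appl. Algebra Geom.} 1 (2017), 175--199.

\bibitem{CGS} J.~Culbertson, D.~P. Guralnik and P.~F. Stiller, Edge erasures and chordal graphs, arXiv:1706.04537.

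\bibitem{Dirac} G.~A. Dirac, On rigid circuit graphs, \emph{Abh. Math. Sem. Univ. Hamburg} 25 (1961), 71--76.

\bibitem{Froberg} R.~Fr\"oberg, On Stanley-Reisner rings, in \emph{Topics in Algebra, Part 2}, Banach Center Publ. 26, PWN, Warsaw, 1990, 57--70.

\bibitem{GKS} J.~Gouveia, A.~Kova\v{c}ec and M.~Saee, On sums of squares of $k$-nomials, arXiv:1912.01371.

\bibitem{GJSW} R.~Grone, C.~R. Johnson, E.~M. S\'a and H.~Wolkowicz, Positive definite completions of partial Hermitian matrices, \emph{Linear Algebra Appl.} 58 (1984), 109--124.

\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Laurent} M.~Laurent, On the sparsity order of a graph and its deficiency in chordality, \emph{Combinatorica} 21 (2001), 543--570.

\bibitem{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative Algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

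\bibitem{Shu} K.~Shu, Extreme nonnegative quadratics over Stanley-Reisner varieties, arXiv:2106.13894.

\bibitem{Shu2} K.~Shu, Approximate PSD-completion on generalized chordal graphs, arXiv:2107.11436.

\bibitem{Tancer} M.~Tancer, Strong $d$-collapsibility, \emph{Contrib. Discrete Math.} 6 (2011), 32--35.

\bibitem{Tarjan} R.~E. Tarjan, Decomposition by clique separators, \emph{Discrete Math.} 55 (1985), 221--232.

\bibitem{Wegner} G.~Wegner, $d$-collapsing and nerves of families of convex sets, \emph{Arch. Math. (Basel)} 26 (1975), 317--321.

\end{thebibliography}
\end{document}
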